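\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\proj}{Proj}
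\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\title{On the Cohen--Macaulay property of the Kupka scheme\\
of a foliation in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Calvo-Andrade, Molinuevo and
Quallbrunn: if the coefficients of a codimension one foliation of $\PP^3$
generate a radical ideal, and its Kupka and non-Kupka schemes are disjoint,
then the Kupka scheme is arithmetically Cohen--Macaulay. The proof rests on
the Auslander--Buchsbaum formula and the self-duality of rank two reflexive
modules. We also show that the statement becomes false if one only asks the
singular scheme to be reduced in $\PP^3$.
\end{abstract}

\section{Introduction}

A codimension one foliation of $\PP^3$ is given by a form
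$\omega=\sum_{i=0}^3A_i\,dx_i$, where the $A_i\in S=\CC[x_0,\dots,x_3]$ are
homogeneous of degree $e-1$, have no common factor, and satisfy
\[
\omega\wedge d\omega=0,\qquad i_R\omega=0,\qquad
R=\sum_{i=0}^3x_i\frac{\partial}{\partial x_i}.
\]
We write $\omega\in\FF(\PP^3,e)$. The ideal $J=(A_0,\dots,A_3)$ defines the
\emph{singular scheme} $\sing(\omega)=\proj(S/J)$. When this scheme is
reduced, its components along which $d\omega$ is not identically zero form
the \emph{Kupka scheme} $\KK$, and the other components form the
\emph{non-Kupka scheme} $\LL$. The main theorem of \cite{cmq} gives conditions
for $\KK$ to be \emph{arithmetically Cohen--Macaulay} (aCM). All our
references to \cite{cmq} are to its arXiv text.

\subsection{The locally free case}

The work closest to ours is that of Giraldo and Pan-Collantes \cite{gp}. They
show that the tangent sheaf $T_\omega$ is locally free exactly when
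$\sing(\omega)$ is a curve with no isolated or embedded points. If in
addition $J$ is saturated, they prove that $T_\omega$ splits and that this
curve is aCM \cite[Theorems 3.2, 3.3 and 3.5]{gp}. They identify the sheaf of
syzygies of $J$ with $T_\omega\oplus\OO_{\PP^3}$, and combine the self-duality
of rank two bundles with Serre duality and Horrocks' criterion.

We borrow from them the use of saturation, of this decomposition and of
self-duality. What has to be added is the treatment of isolated singular
points, where $T_\omega$ is not locally free.

\subsection{The approach through unfoldings}

The argument in \cite{cmq} goes through the ideal of unfoldings
\[
I=\{h\in S:\ h\,d\omega\in\omega\wedge\Omega^1_S\}.
\]
It has two parts: the equality between $I$ and the ideal of $\KK$, taken from
\cite{mmq}, and the assertion that the sheafification $\II$ of $I$ satisfies
$H^1_*(\II)=0$ for every foliation \cite[Theorem 3.2]{cmq}. We use neither.
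The second one is in fact false in that generality, see
Remark~\ref{unfoldings}.

\subsection{Statement of the results}

The following is the main theorem of \cite{cmq}, as stated in Section 3 of
that paper.

\begin{thmA}
If $\omega\in\FF(\PP^3,e)$ satisfies $J=\sqrt J$ and $\KK\cap\LL=\emptyset$,
then $\KK$ is aCM.
\end{thmA}

The idea is that the module of syzygies of $J$ is isomorphic to its dual, so
its resolution can be spliced with the dual resolution. This shows that the
whole one dimensional part of $\sing(\omega)$ is aCM as soon as $J$ is
saturated (Theorem~\ref{curve}). An aCM curve is connected, and Theorem A
follows.

In the introduction of \cite{cmq}, the hypothesis $J=\sqrt J$ is worded as
reducedness of $\sing(\omega)$. As observed in \cite[Section 4.2]{mmq},
reducedness of the affine scheme $\operatorname{Spec}(S/J)$ is a stronger
condition than reducedness of $\proj(S/J)$. Our second result shows that the
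wording must be understood in the affine sense.

\begin{thmB}
For every large $m$ there is $\omega\in\FF(\PP^3,6m)$ such that $\proj(S/J)$
is reduced and $\KK\cap\LL=\emptyset$, but $\KK$ is not aCM.
\end{thmB}

Foliations with a non-aCM singular curve were found in \cite{fjv}, but there
the curve is not reduced. Theorem B is proved in Section~\ref{example} and
plays no role in the proof of Theorem A.

\section{Preliminaries}

\subsection{The Kupka scheme}

Let $T_S\simeq S^4$ be the module of polynomial vector fields on $\CC^4$.
Write $d\omega=\sum_{i<j}B_{ij}\,dx_i\wedge dx_j$, and let $B\subseteq S$ be
the ideal generated by the $B_{ij}$. Cartan's formula gives
\begin{equation}\label{euler}
i_R\,d\omega=e\,\omega .
\end{equation}

\begin{definition}[\cite{mmq}]
The Kupka and non-Kupka schemes are $\KK=\proj(S/K)$ and $\LL=\proj(S/L)$,
where $K=(J:B)$ and $L=(J:K^\infty)$.
\end{definition}

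The next lemma is known, compare \cite[Lemma 4.6 and Theorem 4.24]{mmq}. We
include a direct proof.

\begin{lemma}\label{kupka}
If $\proj(S/J)$ is reduced, then $\KK$ is the reduced union of those of its
components on which $d\omega\not\equiv0$, and $\LL$ is the union of the
others. All the components of $\KK$ are curves. If moreover $J=\sqrt J$, then
$\KK\neq\emptyset$.
\end{lemma}

\begin{proof}
Ideal quotients commute with localization, so we may compute $\KK$ and $\LL$
with $\sqrt J$ in place of $J$. For a prime $\pp$, the ideal $(\pp:B)$ is $S$
if $B\subseteq\pp$ and is $\pp$ otherwise. Hence $(\sqrt J:B)$ is the
intersection of the minimal primes $\pp$ of $J$ with $B\not\subseteq\pp$, and
saturating $\sqrt J$ by it leaves the other minimal primes.

Let $\pp$ be a minimal prime of $J$ with, say, $B_{01}\notin\pp$.
Integrability gives $A_0B_{1k}-A_1B_{0k}+A_kB_{01}=0$ for $k=2,3$. So
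$J_\pp=(A_0,A_1)_\pp$, and $\pp$ has height two by Krull's theorem.

Finally, $d\omega\ne0$ by \eqref{euler} and $\deg B_{ij}<\deg A_k$, so
$B\not\subseteq J$. If $J=\sqrt J$, some minimal prime of $J$ therefore does
not contain $B$.
\end{proof}

\subsection{Projective dimension and aCM curves}

Put $\mm=(x_0,\dots,x_3)$. We need three standard facts on a finitely
generated $S$-module $E$. For the first two see
\cite[Chapters 18 and 19]{eisenbud}.

\begin{enumerate}
\item[(F1)] (Auslander--Buchsbaum.) For every prime $\pp$ one has
$\pd E_\pp\le\hgt\pp$, with equality if and only if $\pp$ is associated to
$E$. If $E$ is graded, then $\pd E=\pd E_\mm$.
\item[(F2)] For $E\neq0$, the least $i$ with $\Ext^i(E,S)\ne0$ is the
codimension of the support of $E$, and the greatest is $\pd E$.
\item[(F3)] The kernel of a map of finite free modules is reflexive, and a
reflexive $S$-module of rank two is isomorphic to its dual, gradings aside
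\cite[Propositions 1.1 and 1.10]{hartshorne}. The isomorphism comes from the
wedge product $E\times E\to(\bigwedge^2E)^{\vee\vee}\simeq S$.
\end{enumerate}

A curve $C\subset\PP^3$ with saturated ideal $Q$ is aCM if $S/Q$ is
Cohen--Macaulay, that is, if $\pd S/Q\le2$. Equivalently,
$H^1_*(\mathcal I_C)=\bigoplus_kH^1(\mathcal I_C(k))$ vanishes. Such a curve
is connected, since $H^0(\OO_{\PP^3})\to H^0(\OO_C)$ is onto.

\section{Main Theorem}

Recall that $J$ is \emph{saturated} when $\mm$ is not associated to $S/J$. We
first bound the projective dimension of one $\Ext$ module, and then pass from
$J$ to its height two part.

\begin{proposition}\label{splice}
Let $\omega\in\FF(\PP^3,e)$ with $J$ saturated. Then
$\pd\Ext^3(S/J,S)\le3$.
\end{proposition}

\begin{proof}
Consider the modules
\[
M=\{X\in T_S:\ i_X\omega=0\},\qquad D=\{X\in T_S:\ i_Xd\omega=0\}.
\]
By \eqref{euler} we have $D\subseteq M$ and $D\cap SR=0$. If $X\in M$,
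contracting $\omega\wedge d\omega=0$ with $X$ gives
$\omega\wedge i_Xd\omega=0$. The $A_i$ have no common factor, so
$i_Xd\omega=g\,\omega$ with $g\in S$, and $X-\frac ge R\in D$. Thus
$M=SR\oplus D$. Since $M$ has rank three, $D$ has rank two, and (F3) gives
$M\simeq M^\vee$.

By (F1) we have $\pd S/J\le3$. The module $M$ is a second syzygy of $S/J$, so
it has a free resolution $0\to F_3\to F_2\to M\to0$. Dualizing it, we get the
exact sequence
\[
0\to M^\vee\to F_2^\vee\to F_3^\vee\to\Ext^3(S/J,S)\to0 .
\]
Splicing the two sequences along $M\simeq M^\vee$ yields the free resolution
\[
0\to F_3\to F_2\to F_2^\vee\to F_3^\vee\to\Ext^3(S/J,S)\to0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{curve}
Let $\omega\in\FF(\PP^3,e)$ with $J$ saturated, and let $Q$ be the
intersection of the height two primary components of $J$. Then
$\pd S/Q\le 2$, that is, $C=\proj(S/Q)$ is aCM.
\end{theorem}

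\begin{proof}
The associated primes of $S/Q$ have height two, so $\pd S/Q\le3$ by (F1). By
(F2) it remains to see that $\Ext^3(S/Q,S)=0$. The support of $Q/J$ has
codimension at least three, so $\Ext^2(Q/J,S)=0$, and we have an inclusion
\[
\Ext^3(S/Q,S)\hookrightarrow\Ext^3(S/J,S).
\]
Suppose that the module on the left has an associated prime $\pp$. Then
$\pd(S/Q)_\pp\ge3$. But $\pp$ is also associated to the module on the right,
so $\hgt\pp\le3$ by Proposition~\ref{splice} and (F1). By (F1) again, $\pp$ is
an associated prime of $S/Q$ of height three, which is impossible.
\end{proof}

\begin{thmA}
If $\omega\in\FF(\PP^3,e)$ satisfies $J=\sqrt J$ and $\KK\cap\LL=\emptyset$,
then $\KK$ is aCM.
\end{thmA}

\begin{proof}
By Lemma~\ref{kupka}, $\KK$ is a non-empty union of components of the reduced
curve $C$, and the remaining components of $C$ lie in $\LL$. In particular
$J\neq\mm$, so the radical ideal $J$ is saturated. By Theorem~\ref{curve} the
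curve $C$ is aCM, hence connected. As $\KK\cap\LL=\emptyset$, this forces
$\KK=C$.
\end{proof}

\section{Applications}

The same argument gives connectedness and splitting statements of the kind
considered in \cite{cmq}.

\begin{corollary}
Let $\omega\in\FF(\PP^3,e)$.
\begin{enumerate}
\item[i)] If $J$ is saturated, the union of the one dimensional components of
$\sing(\omega)$ is connected.
\item[ii)] If $J=\sqrt J$ and $\KK\cap\LL=\emptyset$, then $\LL$ is finite.
\item[iii)] If $J=\sqrt J$ and $\LL=\emptyset$, then $T_\omega$ is a direct
sum of line bundles.
\end{enumerate}
\end{corollary}

\begin{proof}
Item i) follows from Theorem~\ref{curve}, and ii) from the equality $\KK=C$.
In iii) we have $J=Q$, so $\pd S/J=2$ and $M$ is free. Its graded summand
$D\simeq M/SR$ is then free, and its sheafification is a twist of $T_\omega$
by the Euler sequence.
\end{proof}

Item iii) also follows from \cite{gp}. Connectedness with no hypothesis on
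$J$, a question of Cerveau, is the subject of the preprint \cite{ccjs}, which
uses Baum--Bott residues.

\section{Sharpness of the hypothesis}\label{example}

To prove Theorem B we take a foliation by orbits of a linear action and twist
it by a non-split vector bundle. For foliations defined by group actions see
\cite{cp}. The action below is suggested by the description of the exceptional
foliation of \cite{cln} in terms of binary cubics.

Let $W=\Sym^3\CC^2\oplus\CC^2$ be the space of pairs $(f,\ell)$ of a cubic and
a linear form in $x,y$. The group $G=SL_2\times\CC^*\times\CC^*$ acts by
$(h,a,b)(f,\ell)=(a\,hf,\,b\,h\ell)$. Fix a basis $\xi_1,\dots,\xi_5$ of its
Lie algebra $\fg$, and define a $1$-form on $W\simeq\CC^6$ by
\[
\theta_w(u)=\det(\xi_1w,\dots,\xi_5w,u).
\]
Its zero set $\Sigma$ is the union of the orbits of dimension less than five.
Outside $\Sigma$ its kernel is the tangent space to the orbits, so $\theta$ is
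integrable. Since the adjoint action of $G$ has determinant one,
\begin{equation}\label{equiv}
\theta_w(\fg w)=0,\qquad
\theta_{gw}(gu)=a^4b^2\,\theta_w(u)\quad\text{for }g=(h,a,b).
\end{equation}

\begin{lemma}\label{orbits}
The set $\Sigma$ is a finite union of orbits. If the orbit of $w$ has
dimension four, the linear part of $\theta$ at $w$ is a non-zero multiple of
\[
\lambda s\,dt-\mu t\,ds,\qquad\lambda\mu(\lambda+\mu)\ne0,
\]
for suitable linear coordinates $s,t$ on $W/\fg w$.
\end{lemma}

\begin{proof}
If $f\ell$ is non-zero and has at least three distinct roots, the stabilizer
of $(f,\ell)$ is finite. The other pairs form nine orbits. Those of $(x^3,x)$,
$(x^2y,0)$, $(x^3,0)$, $(0,x)$ and $(0,0)$ have dimension at most three. The
remaining four have dimension four, and are listed in the table below.

For $w$ in the table, let $\xi$ span its stabilizer in $\fg$. Changing the
basis of $\fg$ only rescales $\theta$, so we may assume $\xi_1=\xi$. Then
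\[
\theta_{w+v}(u)=\det(\xi v,\xi_2w,\dots,\xi_5w,u)+O(|v|^2).
\]
If $\xi$ acts on $W/\fg w$ diagonally with weights $\lambda,\mu$, the first
term is a non-zero multiple of $\lambda s\,dt-\mu t\,ds$.

For $w=(x^{3-i}y^i,\,x^{1-j}y^j)$, we can take $\xi$ acting with weight $k-i$
on $(x^{3-k}y^k,0)$ and with weight $k-j$ on $(0,x^{1-k}y^k)$. Its weights on
$\fg w\simeq\fg/\CC\xi$ are $-1,0,0,1$. For $w=(x^3+y^3,0)$, we take the
generator of the last factor of $G$, which acts trivially on $\fg w$. We
obtain
\[
\begin{array}{c|c|c}
w&\text{weights on }W&(\lambda,\mu)\\ \hline
(x^2y,\,y)&-1,0,1,2;\ -1,0&(-1,2)\\
(x^2y,\,x)&-1,0,1,2;\ 0,1&(1,2)\\
(x^3,\,y)&0,1,2,3;\ -1,0&(2,3)\\
(x^3+y^3,\,0)&0,0,0,0;\ 1,1&(1,1)
\end{array}
\]
By \eqref{equiv}, the conclusion extends to every point of these orbits.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $N$ be a null correlation bundle \cite[Chapter I, 4.2]{okonek}, given by
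an exact sequence $0\to N\to T_{\PP^3}(-1)\to\OO(1)\to0$. It has rank two and
trivial determinant, and $H^1(N(-1))\ne0$ because $H^0(T_{\PP^3}(-2))=0$. Put
\[
\WW=(\Sym^3N\oplus N)(m),\qquad \GG=\mathfrak{sl}(N)\oplus\OO^{\oplus2}.
\]
For large $m$, the global sections of $\WW$ generate its $1$-jets at every
point, and $H^1(\GG(-m-1))=0$. Fix such an $m$.

\medskip
\emph{The foliation.} Choose a finite Zariski cover $\{U_\alpha\}$ trivializing
$\OO(m)$ and $N$, with transition functions $c_{\alpha\beta}$ in $\CC^*$ and
$h_{\alpha\beta}$ in $SL_2$. A section $\sigma\in H^0(\WW)$ is a family of maps
$\sigma_\alpha:U_\alpha\to W$ with $\sigma_\alpha=g_{\alpha\beta}\sigma_\beta$,
where $g_{\alpha\beta}=(h_{\alpha\beta},c_{\alpha\beta},c_{\alpha\beta})$. We
have
\[
d\sigma_\alpha=g_{\alpha\beta}\big(d\sigma_\beta+
(g_{\alpha\beta}^{-1}dg_{\alpha\beta})\,\sigma_\beta\big),
\]
and the second summand takes values in $\fg\sigma_\beta$. By \eqref{equiv},
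the forms $\omega_\alpha=\sigma_\alpha^*\theta$ satisfy
$\omega_\alpha=c_{\alpha\beta}^6\,\omega_\beta$. They define an integrable form
$\omega\in H^0(\Omega^1_{\PP^3}(6m))$.

For general $\sigma$ and all $\alpha$ the following hold:
\begin{enumerate}
\item[(a)] $\sigma_\alpha$ is transverse to each orbit in $\Sigma$;
\item[(b)] outside $\sigma_\alpha^{-1}(\Sigma)$, the form $\omega_\alpha$ is
transverse to the zero section.
\end{enumerate}
Indeed, $(p,\sigma)\mapsto\sigma_\alpha(p)$ is a submersion. When
$\sigma_\alpha(p)\notin\Sigma$, we can vary $d_p\sigma_\alpha$ freely while
keeping $\sigma_\alpha(p)$ fixed, and
$\omega_\alpha(p)=\theta_{\sigma_\alpha(p)}\circ d_p\sigma_\alpha$ is a
surjective linear function of $d_p\sigma_\alpha$. So both claims follow from
generic smoothness. Fix such a $\sigma$.

\medskip
\emph{The curve.} Let $C$ be the subscheme defined by the maximal minors of the
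map $\GG\to\WW$, $\xi\mapsto\xi\sigma$, between bundles of ranks five and six.
Its support is locally $\sigma_\alpha^{-1}(\Sigma)$, which has codimension at
least two by (a). By the Hilbert--Burch theorem
\cite[Theorem 20.15]{eisenbud}, $C$ is locally Cohen--Macaulay of pure
dimension one, or empty, and there is an exact sequence
\begin{equation}\label{hb}
0\longrightarrow\GG\longrightarrow\WW
\xrightarrow{\ \theta_\sigma\ }\mathcal I_C(6m)\longrightarrow0 .
\end{equation}
Twisting by $\OO(-m-1)$ and taking cohomology, we find
\[
0\ne H^1(N(-1))\subseteq H^1(\WW(-m-1))\hookrightarrow
H^1(\mathcal I_C(5m-1)).
\]
Hence $C$ is non-empty and is not aCM.

\medskip
\emph{The singular scheme.} Let $p\in C$. By (a) and Nakayama's lemma, the
images of $\GG$ and of $d\sigma_\alpha$ generate $W\otimes\OO$ near $p$. By
\eqref{hb}, the map
$\omega_\alpha=\theta_{\sigma_\alpha}\circ d\sigma_\alpha:T_{U_\alpha}\to\OO$
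therefore has image $\mathcal I_C$ near $p$. Together with (b), this shows
that $\sing(\omega)$ is, as a scheme, the disjoint union of $C$ and a finite
reduced set $P$.

By (a), all but finitely many $p\in C$ are mapped to four dimensional orbits.
At such a point $d_p\sigma_\alpha$ maps onto $W/\fg\sigma_\alpha(p)$. So, in
suitable local coordinates, $\omega_\alpha$ has the linear part given in
Lemma~\ref{orbits}. Since $\lambda\mu\ne0$, the curve $C$ is smooth at $p$.
Since $\lambda+\mu\ne0$, we have $d\omega(p)\ne0$.

Being generically reduced and locally Cohen--Macaulay, $C$ is reduced, and so
is $\sing(\omega)$. Lemma~\ref{kupka} now gives $\KK=C$ and $\LL=P$, which are
disjoint.
\end{proof}

\begin{remark}\label{unfoldings}
By Theorem A, in these examples $\mm$ is an embedded prime of $J$. The
examples also contradict \cite[Theorem 3.2]{cmq}. Indeed, contracting
$\omega\wedge d\omega=0$ gives $J\subseteq I$, and $I\subseteq K$ by
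definition, so $\II=\mathcal I_C$ outside $P$. At a point $\pp\in P$ the ideal
$J_\pp$ has height three, so the Koszul complex of $\omega$ over $S_\pp$ is
exact in degree two \cite[Theorem 17.4]{eisenbud}, and $I_\pp=S_\pp$. Hence
$\II=\mathcal I_C$ and $H^1_*(\II)\ne0$.
\end{remark}

\end{document}
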